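\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}

\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}

\begin{document}

\begin{center}
{\bf\large A Short Proof of the Burness-Giudici Conjecture\\ for Primitive Groups with Socle $\Ree(q)$ or $\Sz(q)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords} Saxl graph, orbital graph, coclique, Ree group, Suzuki group}

\begin{abstract}
The Saxl graph of a permutation group joins two points when only the identity fixes both. Chen and Du showed that any two vertices of this graph have a common neighbor when the group is primitive of base size two with socle $\Ree(q)$ or $\Sz(q)$, with one family of actions left open. We give a short proof of their theorem which also settles that family. If two points have no common neighbor, then every neighborhood in the Saxl graph is a coclique of the orbital graph they define, and we show that the neighborhoods are too large for this.
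\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\Omega$. A subset of $\Omega$ is a \emph{base} if only the identity fixes all its points, and the least size of a base is the \emph{base size} $b(G)$. When $b(G)=2$, the bases of size two are the edges of the \emph{Saxl graph} $\Sigma(G)$ on $\Omega$. This graph is due to Burness and Giudici \cite{BG}, as is the following conjecture.

\begin{conj}[BG-Conjecture]
For every finite primitive group $G$ with $b(G)=2$, any two vertices of $\Sigma(G)$ have a common neighbor.
\end{conj}

Rizzoli and Thomas \cite{RT} disproved it in this generality, but expect it to hold for almost simple groups. Among these, Burness and Huang \cite{BH} settled the groups with soluble point stabilizers and, extending \cite{CD1}, those with socle $\PSL(2,q)$. The socle $\PSU(3,q)$ is studied in \cite{CDL}.

The closest earlier work is that of Chen and Du \cite[Theorem 1.2]{CD}. They proved the conjecture for the socles $\Ree(q)$ and $\Sz(q)$, leaving open the case where $\soc(G)=\Ree(q)<G$ and a point stabilizer meets the socle in $\ZZ_2\times\PSL(2,q)$. Their proof uses explicit matrices, two enumerations of suborbits, coordinates on the Ree unital and a class-by-class estimate of fixed points, and it quotes \cite{BH} for soluble stabilizers. We need none of these, and we obtain the result with no exception.

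\begin{theorem}\label{main}
Let $G$ be a finite primitive permutation group with socle $\Ree(q)$ or $\Sz(q)$. Then $b(G)=2$ if and only if a point stabilizer in the socle is not a parabolic subgroup. In that case any two vertices of $\Sigma(G)$ have a common neighbor.
\end{theorem}

Here $q\geq27$ or $q\geq8$, respectively, since $\Ree(3)$ and $\Sz(2)$ are not socles. (The socle $\Ree(3)'\cong\PSL(2,8)$ belongs to the family covered by \cite[Theorem 4.22]{BH}.)

The proof runs as follows. Let $\delta$ be the proportion of points adjacent to a given point in $\Sigma(G)$. If two points have no common neighbor, then $\delta\leq\frac12$ always, and $\delta<\frac27$ in the action on the involutions of $\Ree(q)$. In that action a direct count gives $\delta>\frac27$. In every other nonparabolic action, a crude count of elements of prime order gives $\delta>\frac12$.

The tools are standard. Counting elements of prime order is the method of Liebeck and Shalev \cite{LS}, and the criterion $\delta>\frac12$ is from \cite{BG}. To get below $\frac12$ we use the clique--coclique bound and Hoffman's ratio bound (see \cite[Chapter 2]{GM}), and we bound an eigenvalue through its multiplicity, as in Sarnak--Xue \cite{SX} and Gowers \cite{Gow}. The results quoted without proof are the classical facts in Propositions \ref{field}, \ref{elements}, \ref{MRee}, \ref{Ree} and \ref{MSz}.

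\section{Preliminary Results}

Let $p\in\{2,3\}$. For an odd power $q'$ of $p$, let $T(q')$ denote $\Sz(q')$ if $p=2$ and $\Ree(q')$ if $p=3$, so that
$$|T(q')|=q'^{\,p}(q'^{\,p}+1)(q'-1)<q'^{\,2p+1}.$$
Throughout, $q=p^m$ with $m\geq3$ odd, $r=\sqrt{pq}$ and $T=T(q)$. Then $|T|>\frac78q^{2p+1}$. For $t\geq\frac12$, both $q^{-t}$ and $mq^{-t}$ decrease as $m$ runs through $3,5,7,\dots$, so each numerical estimate below need only be checked at the least relevant $m$.

The group $G$ is primitive on $\Omega$ with socle $T$. Thus $T\leq G\leq\Aut(T)$ and $T$ is transitive. Fix a point stabilizer $M=G_\omega$ and put
$$M_0=M\cap T,\qquad n=|\Omega|,\qquad \Gamma=\{\beta\in\Omega\mid M\cap G_\beta=1\},\qquad \delta=|\Gamma|/n.$$
We call $\alpha$ and $\beta$ \emph{neighbors} if $G_\alpha\cap G_\beta=1$, without assuming that $b(G)=2$. As $M\neq1$, we have $b(G)=2$ exactly when $\delta>0$. If $M_0$ is parabolic, then $|M_0|^2=q^{2p}(q-1)^2>|T|$, so $|M_0|>n$ and $\delta=0$. \emph{From now on $M_0$ is not parabolic.}

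\begin{prop}[{\cite[Theorem 2.5.12, Proposition 4.9.1]{GLS}}]\label{field}
We have $\Aut(T)=T\rtimes\langle f\rangle$, where $f$ is a field automorphism of order $m$. A subgroup of $\Aut(T)$ of prime order $\ell$ not contained in $T$ is $T$-conjugate to $\langle f^{m/\ell}\rangle$, and $\C_T(f^{m/\ell})=T(q^{1/\ell})$.
\end{prop}

\begin{prop}[{\cite{Suz,Ward}; see also \cite[Section 2]{Pie}}]\label{elements}\leavevmode
\begin{enumerate}
\item[\rm(i)] The group $\Sz(q')$ has $(q'^2+1)(q'-1)$ involutions and no element of order $3$. The group $\Ree(q')$ has $q'^2(q'^2-q'+1)$ involutions and $(q'^3+1)(q'^2-1)$ elements of order $3$. This includes $\Ree(3)\cong{\rm P\Gamma L}(2,8)$.
\item[\rm(ii)] Let $x\in T$ have prime order $\ell$. If $\ell\leq3$, then $|\C_T(x)|\leq q^p$. If $\ell\geq5$, then $\C_T(x)$ is abelian of order at most $q+r+1$.
\end{enumerate}
\end{prop}

The first lemma bounds $\delta$ from above in a counterexample.

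\begin{lem}\label{coclique}
Suppose that distinct points $\alpha,\beta$ have no common neighbor. Let $X$ be the graph on $\Omega$ with edges $\{\alpha^g,\beta^g\}$ for $g\in T$, and let $k$ be its valency.
\begin{enumerate}
\item[\rm(i)] If $X$ has a clique of size $s$, then $\delta\leq1/s$. In particular $\delta\leq\frac12$.
\item[\rm(ii)] If every nontrivial irreducible complex character of $T$ has degree at least $d$, then $\delta\leq\bigl(1+\sqrt{kd/n}\,\bigr)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha^g,\beta^g\in\Gamma$, then $\omega^{g^{-1}}$ is a common neighbor of $\alpha$ and $\beta$. Hence $\Gamma$ contains no edge of $X$.

(i) Let $W$ be a clique of size $s$. Then $|W^g\cap\Gamma|\leq1$ for all $g\in T$, and the average of $|W^g\cap\Gamma|$ over $g\in T$ is $s\delta$.

(ii) Let $B$ be the adjacency matrix of $X$, and let $-\lambda<0$ be its least eigenvalue. The corresponding eigenspace is $T$-invariant and orthogonal to the constant vectors, which are the only $T$-fixed vectors. So it has dimension at least $d$, and $d\lambda^2\leq{\rm tr}\,B^2=nk$.

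Write the characteristic vector of $\Gamma$ as $\chi=\delta\mathbf{1}+v$, where $v\perp\mathbf{1}$ and $\|v\|^2=n\delta(1-\delta)$. Then
$$0=\chi^{\top}B\chi=nk\delta^2+v^{\top}Bv\geq nk\delta^2-\lambda n\delta(1-\delta).$$
Thus either $\delta=0$ or $(1-\delta)/\delta\geq k/\lambda\geq\sqrt{kd/n}$.
\end{proof}

To bound $\delta$ from below, let $u$ be the least integer such that each coset of $M_0$ in $M$ contains at most $u$ elements of order $2$ and at most $u$ elements of order $3$.

\begin{lem}\label{count}
Let $c=\max\{q+r+1,\,q^{(2p+1)/5}\}$. Then
\begin{equation}\label{eq:count}
1-\delta\ \leq\ \frac1{|T|}\sum_{\langle x\rangle}|x^T\cap M_0x|\,|\C_T(x)|\ \leq\ \frac1{|T|}\Bigl(\frac52\,u^2q^p+\frac m4\,|M_0|^2c\Bigr),
\end{equation}
where the sum has one term for each subgroup $\langle x\rangle$ of prime order in $M$.
\end{lem}

\begin{proof}
Each point outside $\Gamma$ is fixed by some such $\langle x\rangle$. As $T$ is transitive, double counting shows that $x$ fixes a proportion $|x^T\cap M|/|x^T|$ of the points. Since $x^T\cap M\subseteq Tx\cap M=M_0x$, the first inequality follows.

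The quotient $M/M_0$ is cyclic of order dividing $m$. So the involutions of $M$ lie in $M_0$, and its elements of order $3$ lie in at most three cosets of $M_0$. Hence there are at most $u+\frac32u$ subgroups of order $2$ or $3$. Each contributes at most $uq^p$ to the sum, by Propositions \ref{field} and \ref{elements}(ii) and the inequality $|T(q^{1/3})|<q^{(2p+1)/3}<q^p$. There are at most $|M|/4\leq m|M_0|/4$ subgroups of prime order at least $5$. By the same propositions, each contributes at most $|M_0|c$.
\end{proof}

\begin{lem}\label{subfield}
Suppose that $M_0=T(q')$, where $q=q'^{\,e}$ and $e$ is prime. Then $|M_0|<q^{(2p+1)/3}$ and $u\leq q^{(2p-1)/3}$.
\end{lem}

\begin{proof}
We have $|M_0|<q^{(2p+1)/e}$ and $e\geq3$, which gives the first claim. If $e\geq5$, then $u\leq|M_0|<q^{(2p+1)/5}\leq q^{(2p-1)/3}$.

Let $e=3$ and $\sigma=f^{m/3}$. Since $M\leq\N_{\Aut(T)}(M_0)=M_0\rtimes\langle f\rangle$, an element of $M$ of order $\ell\in\{2,3\}$ lies in the direct product $M_0\times\langle\sigma\rangle$. It therefore has the form $y\sigma^i$ with $y\in M_0$ and $y^\ell=1$. By Proposition \ref{elements}(i), there are at most $q'^{\,2p-1}=q^{(2p-1)/3}$ choices for $y$.
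\end{proof}

\section{Groups with $\soc(G)=\Ree(q)$}

In this section $p=3$ and $q\geq27$. Subsection 3.1 lists the facts we need, Subsection 3.2 treats the action on involutions, and Subsection 3.3 treats all the other actions together.

\subsection{Preliminaries for $\Ree(q)$}

\begin{prop}[{\cite[Theorem C]{Kle}}]\label{MRee}
The nonparabolic subgroup $M_0$ is maximal in $T$ and is conjugate to one of the following:
\begin{enumerate}
\item[\rm(i)] an involution centralizer $\ZZ_2\times\PSL(2,q)$;
\item[\rm(ii)] a soluble group of order $6(q+1)$ or $6(q\pm r+1)$;
\item[\rm(iii)] $\Ree(q')$, where $q=q'^{\,e}$ and $e$ is prime.
\end{enumerate}
\end{prop}

Parts (i)--(iii) of the next proposition go back to \cite{Ward} and are collected in \cite[Section 2]{HHP}. For (iv), see \cite{LaS} or the character table in \cite{Ward}.

\begin{prop}\label{Ree}\leavevmode
\begin{enumerate}
\item[\rm(i)] All involutions of $T$ are conjugate. A Sylow $2$-subgroup $S$ is elementary abelian of order $8$, with $\C_T(S)=S$ and $|\N_T(S)/S|=21$.
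\item[\rm(ii)] Distinct Sylow $3$-subgroups meet trivially. If $Q$ is one of them, with center $Z$, then $\N_T(Q)=Q\rtimes H$, where $H$ is cyclic of order $q-1$ and acts regularly on $Z\setminus\{1\}$. If $\alpha$ is the involution of $H$ and $1\neq w\in\C_Q(\alpha)$, then $\C_Q(w)=Z\times\C_Q(\alpha)$.
\item[\rm(iii)] There are cyclic subgroups $A_\pm$ of order $q\pm r+1$ such that $\C_T(y)=A_\pm$ whenever $1\neq y\in A_\pm$, and $\N_T(A_\pm)=A_\pm\rtimes\ZZ_6$ is a Frobenius group.
\item[\rm(iv)] Every nontrivial irreducible complex character of $T$ has degree at least $q(q-1)$.
\end{enumerate}
\end{prop}

\subsection{Actions with $M_0\cong\ZZ_2\times\PSL(2,q)$}

Here $M$ is the centralizer in $G$ of the central involution of $M_0$. So we take $\Omega$ to be the set of involutions of $T$, with $G$ acting by conjugation.

\begin{lem}\label{dense}
We have $\delta>\frac27$.
\end{lem}

\begin{proof}
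The number of ordered pairs of neighbors is $\delta n^2$. Call an ordered pair $(\alpha,\beta)$ of distinct involutions \emph{good} if both lie in $\N_T(A)$ for some conjugate $A$ of $A_+$ or $A_-$. Then $1\neq\alpha\beta\in A$. Hence the pair determines $A=\C_T(\alpha\beta)$, and $T_\alpha\cap T_\beta\leq\C_A(\alpha)=1$. Since $\N_T(A)$ contains $|A|$ involutions, the number of good pairs is
$$\sum_{\pm}\frac{|T|}{6|A_\pm|}\,|A_\pm|\,(|A_\pm|-1)=\frac{q|T|}{3}.$$

If a good pair is not a base for $G$, then it is centralized by a subgroup $L\not\leq T$ of prime order $\ell$. So $\alpha,\beta\in\C_T(L)\cong\Ree(q')$, where $q'=q^{1/\ell}$. Here $\ell\neq3$, because $|\Ree(q^{1/3})|$ divides $q(q^2-1)$, which is coprime to $|A_+||A_-|=q^2-q+1$.

Let $i(q')$ be the number of involutions of $\Ree(q')$. Proposition \ref{elements}(i) and the inequality $q'^2-q'+1<q'^2-1$ give
\begin{equation}\label{eq:inv}
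i(q')^2<q'\,|\Ree(q')|.
\end{equation}
For fixed $\ell$ there are $|T|/|\Ree(q')|$ choices for $L$, by Proposition \ref{field}. By (\ref{eq:inv}), they centralize fewer than $q'|T|\leq q^{1/5}|T|$ pairs in total. At most $m/5$ primes $\ell\geq5$ divide $m$, so
$$\delta n^2\geq\Bigl(\frac q3-\frac m5\,q^{1/5}\Bigr)|T|.$$
Now $n^2<q|T|$, by (\ref{eq:inv}) with $q$ in place of $q'$, and $\frac m5q^{-4/5}\leq\frac35\cdot27^{-4/5}<\frac1{21}$. Therefore $\delta>\frac13-\frac1{21}=\frac27$.
\end{proof}

The count of pairs lost to field automorphisms parallels one in \cite[Theorem 3.8]{CD}. The intersections of two involution centralizers are known (see \cite{Pie}); the little we need about them is derived in the next proof.

\begin{theorem}\label{inv}
If $M_0\cong\ZZ_2\times\PSL(2,q)$, then $b(G)=2$ and any two vertices of $\Sigma(G)$ have a common neighbor.
\end{theorem}

\begin{proof}
Lemma \ref{dense} gives $b(G)=2$. Suppose that distinct involutions $\alpha,\beta$ have no common neighbor. Let $X$ and $k$ be as in Lemma \ref{coclique}, and put $K=\C_T(\alpha)\cap\C_T(\beta)$. In each of three cases we show that $\delta<\frac27$, contrary to Lemma \ref{dense}.

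\medskip
{\bf Case 1: $\alpha$ and $\beta$ commute.}
Both lie in a Sylow $2$-subgroup $S\cong\ZZ_2^3$. An automorphism of $S$ of odd order that preserves $\{\alpha,\beta\}$ centralizes the subgroup $\langle\alpha,\beta\rangle$ of index $2$, and so is trivial. Hence $\N_T(S)/S$, of order $21$, is transitive on the $21$ unordered pairs of involutions of $S$. These seven involutions form a clique of $X$, and $\delta\leq\frac17$ by Lemma \ref{coclique}(i).

\medskip
{\bf Case 2: $K$ contains an element $w$ of order $3$.}
Both involutions normalize the unique Sylow $3$-subgroup $Q$ containing $w$. Use the notation of Proposition \ref{Ree}(ii), choosing $H$ to contain $\alpha$. As $\N_T(Q)/Q$ has only one involution, $\alpha\beta$ lies in $Q$, and so in $\C_Q(w)=Z\times\C_Q(\alpha)$. Since $\alpha$ inverts $\alpha\beta$, it follows that $\alpha\beta\in Z$.

The involution $\alpha$ acts fixed-point-freely on $Z$, and so inverts it. Thus $\alpha Z$ is a $Z$-orbit of $q$ involutions containing $\alpha$ and $\beta$. The group $H$ fixes $\alpha$ and is transitive on the rest of this orbit, so $ZH$ is $2$-transitive on it. Hence $\alpha Z$ is a clique of $X$, and $\delta\leq\frac1q$.

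\medskip
{\bf Case 3: $\alpha$ and $\beta$ do not commute, and $3\nmid|K|$.}
Every subgroup of $K$ has nonabelian centralizer in $T$. So $K$ contains neither an element of prime order at least $5$ nor a Sylow $2$-subgroup of $T$, by Propositions \ref{elements}(ii) and \ref{Ree}(i). Hence $|K|\leq4$, and $k\geq|T_\alpha:K|\geq q(q^2-1)/4$. With $d=q(q-1)$ we get
$$\frac{kd}{n}\geq\frac{q(q^2-1)}{4}\cdot\frac{q(q-1)}{q^2(q^2-q+1)}>\frac{q-1}{4}>\frac{25}{4}.$$
Lemma \ref{coclique}(ii) now gives $\delta<(1+\frac52)^{-1}=\frac27$.
\end{proof}

\subsection{The remaining actions}

\begin{theorem}\label{Ree-rest}
If $M_0$ is as in Proposition {\rm\ref{MRee}(ii)} or {\rm(iii)}, then $b(G)=2$ and any two vertices of $\Sigma(G)$ have a common neighbor.
\end{theorem}

\begin{proof}
Since $q\geq27$, we have $q+r+1\leq\frac32q$, so $c=q^{7/5}$ in Lemma \ref{count}. Also $u\leq q^{5/3}$ and $|M_0|\leq q^{7/3}$. In case (iii) this is Lemma \ref{subfield}, and in case (ii) it follows from $u\leq|M_0|\leq9q\leq q^{5/3}$. By (\ref{eq:count}),
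$$1-\delta\leq\frac87\Bigl(\frac52\,q^{-2/3}+\frac m4\,q^{-14/15}\Bigr)<\frac87(0.28+0.04)<\frac12 .$$
Now apply Lemma \ref{coclique}(i).
\end{proof}

\section{Groups with $\soc(G)=\Sz(q)$}

In this section $p=2$ and $q\geq8$.

\subsection{Preliminaries for $\Sz(q)$}

\begin{prop}[{\cite[Theorem 9]{Suz}, \cite[Table 8.16]{BHR}}]\label{MSz}
The nonparabolic subgroup $M_0$ is maximal in $T$ and is conjugate to one of the following:
\begin{enumerate}
\item[\rm(i)] $A\rtimes\ZZ_2$ with $A$ cyclic of order $q-1$, or $A\rtimes\ZZ_4$ with $A$ cyclic of order $q\pm r+1$;
\item[\rm(ii)] $\Sz(q')$, where $q=q'^{\,e}$, $q'>2$ and $e$ is prime.
\end{enumerate}
\end{prop}

\subsection{The proof of Theorem \ref{main} for $\soc(G)=\Sz(q)$}

\begin{theorem}\label{Sz}
If $M_0$ is as in Proposition {\rm\ref{MSz}}, then $b(G)=2$ and any two vertices of $\Sigma(G)$ have a common neighbor.
\end{theorem}

\begin{proof}
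By Lemma \ref{coclique}(i), it is enough to show that $1-\delta<\frac12$.

We first check that $u\leq q+r+1$. In case (ii), Lemma \ref{subfield} gives $u\leq q$. In case (i), $A$ is characteristic in $M_0$, and so normal in $M$. The group $M/A$ is an extension of a cyclic $2$-group by a cyclic group of odd order, so it is their direct product. As $|A|$ is odd, the elements of a given order $2$ or $3$ in one coset of $M_0$ all have the same image in $M/A$. Thus $u\leq|A|\leq q+r+1$.

Suppose that $q\geq32$. Then $u\leq c=q+r+1\leq\frac43q$. Also $|M_0|\leq q^{5/3}$, by Lemma \ref{subfield} in case (ii) and since $|M_0|\leq\frac{16}3q$ in case (i). By (\ref{eq:count}),
$$1-\delta\leq\frac87\Bigl(\frac{40}{9}\,q^{-1}+\frac m3\,q^{-2/3}\Bigr)<\frac87(0.14+0.17)<\frac12 .$$

Finally, let $q=8$. Only case (i) occurs, with $|A|\in\{5,7,13\}$ and $u\leq13$. We use the first inequality in (\ref{eq:count}). There are at most $13$ subgroups of order $2$, each contributing at most $13\cdot64$. Elements of order $3$ lie outside $T$, in at most two cosets of $M_0$. So they generate at most $13$ subgroups, each contributing at most $13\,|\Sz(2)|=13\cdot20$. The only other subgroup of prime order is $A$, which contributes at most $13^2$. Hence
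$$1-\delta\leq\frac{13^2(64+20+1)}{|\Sz(8)|}=\frac{14365}{29120}<\frac12,$$
as required.
\end{proof}

The parabolic case was dealt with in Section 2, so Theorems \ref{inv}, \ref{Ree-rest} and \ref{Sz} complete the proof of Theorem \ref{main}.

\end{document}
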